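\documentclass[reqno,10pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\bs}{\backslash}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Renormalized Oscillation Theory via Two Projections]{Renormalized Oscillation Theory for \\ Hamiltonian Systems via Two Projections}
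\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34B24, 34C10; Secondary: 34L15, 47B15.}
\keywords{Renormalized oscillation theory, Hamiltonian systems, spectral gaps, Morse index theorem.}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Zinchenko which counts the eigenvalues of a Hamiltonian system in a gap of the essential spectrum by the nullities of a matrix Wronskian. Given $n$ such eigenvalues, we use two orthogonal projections to construct a self-adjoint $n \times n$ matrix $M(x)$ which increases continuously from $0$ to the identity. The nullity of the Wronskian at $x$ is the multiplicity of $1/2$ as an eigenvalue of $M(x)$, and each of the $n$ eigenvalues passes through $1/2$ exactly once. Compact intervals, half-lines, and the real line are treated at the same time.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

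We begin with the scalar model. Let $H$ be the operator $-d^2/dx^2 + V$ in $L^2((a,\infty))$ with a Dirichlet condition at $a \in \bbR$, where $V \in L^1_\loc([a,\infty))$ is real-valued and the limit point case holds at $\infty$. Let $\psi_-(\la,\dott)$ and $\psi_+(\la,\dott)$ be nonzero real solutions of $-\psi'' + V\psi = \la\psi$, the first vanishing at $a$ and the second, when it exists, square integrable. By Sturm's theorem, the number of zeros of $\psi_-(\la,\dott)$ in $(a,\infty)$ is the rank of the spectral projection $P((-\infty,\la);H)$. Above the bottom of the essential spectrum both numbers are infinite, so eigenvalues in a gap cannot be counted by subtraction. Gesztesy, Simon, and Teschl found the following replacement.

\begin{theorem}[\cite{GST96}] \label{t1.1}
If $\la_0 < \la_1$ lie in $\bbR \bs \si_\ess(H)$, then the rank of $P((\la_0,\la_1);H)$ equals the number of zeros in $(a,\infty)$ of the Wronskian of $\psi_-(\la_0,\dott)$ and $\psi_+(\la_1,\dott)$.
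\end{theorem}

We refer to \cite{Si05} for an exposition, to \cite{Te96}, \cite{Te98} for Jacobi and Dirac operators, and to \cite{KT09} for a version comparing two different operators.

This paper concerns the corresponding result for Hamiltonian systems
\begin{equation}
J u'(x) = [z A(x) + B(x)] u(x), \quad x \in (a,b), \qquad
J = \begin{pmatrix} 0_m & -I_m \\ I_m & 0_m \end{pmatrix},   \label{1.1}
\end{equation}
a class which contains matrix Sturm--Liouville and Dirac equations. The interval may be compact, a half-line, or $\bbR$. Let $T$ be the associated operator, and let $\Psi_-(\la,\dott)$ and $\Psi_+(\la,\dott)$ be the $2m \times m$ Weyl--Titchmarsh solutions belonging to $a$ and $b$, respectively; the definitions are in Section \ref{s2}. We write $N(S) = \dim(\ker(S))$, and $N(\Lambda;T)$ for the number of eigenvalues of $T$ in an interval $\Lambda$, counted with geometric multiplicity.

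\begin{theorem}[Gesztesy and Zinchenko \cite{GZ17}] \label{t1.2}
Assume Hypothesis \ref{h2.1}. Let $\la_0, \la_1 \in \bbR \bs \si(T)$ be distinct, and suppose that the open interval $\Lambda$ between them does not meet $\si_\ess(T)$. Then
\begin{equation}
N(\Lambda;T) = \sum_{x \in (a,b)} N\big(\Psi_+(\la_0,x)^* J \Psi_-(\la_1,x)\big).   \label{1.2}
\end{equation}
\end{theorem}

This statement comprises Theorems 1.4, 3.10, and 4.3 and Remark 3.11 of \cite{GZ17}.

We know of two earlier approaches. In \cite{GZ17} the half-line is truncated at a moving point, with a boundary condition given by a matrix Pr\"ufer angle, and Green's function identifies the truncated resolvent with a compression of the original one. Compactness, continuity of the truncated eigenvalues, and a strong limit give one inequality in \eqref{1.2}. The other comes from a space of trial functions and an orthogonality relation. The real line requires a second truncation and a second limit. Howard and Sukhtayev \cite{HS18}--\cite{HS25} use the Maslov index instead. They construct Lagrangian subspaces depending continuously on $(x,\la)$, prove monotonicity of the crossings, and take limits at the singular endpoints. Their method also applies to systems that are nonlinear in the spectral parameter, which we do not consider.

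The proof given here works with the single bounded operator
\[
Q = (T - \la_1)(T - \la_0)^{-1},
\]
whose negative spectral projection $P$ has rank $n = N(\Lambda;T)$. Let $\Pi_x$ be the projection onto the functions supported to the left of $x$ which is orthogonal \emph{for the inner product $(f,|Q|g)$}. Then
\[
M(x) = P\, \Pi_x \big|_{\ran(P)}
\]
is an $n \times n$ matrix which increases continuously from $0$ to $I$, and it turns out that
\[
N\big(\Psi_+(\la_0,x)^* J \Psi_-(\la_1,x)\big) = N\big(M(x) - \tfrac12 I\big).
\]
Each eigenvalue of $M(\dott)$ takes the value $1/2$ by the intermediate value theorem, and does so only once by Atkinson's definiteness condition. This is \eqref{1.2}. The equality is obtained in one step for all three types of interval. No truncated boundary value problem, Green's function, Pr\"ufer angle, Hilbert--Schmidt estimate, or Maslov index is needed, and the only eigenvalues that move are those of a finite matrix.

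Several ingredients come from earlier work. Joining solutions for two energies at a zero of their Wronskian is an idea of \cite{GST96}, used again in \cite[Lemma~3.7]{GZ17}. The link between the Wronskian and compressions of the resolvent is \cite[Corollary~3.3 and Theorem~3.4]{GZ17}; the first assertion of Lemma \ref{l4.2} is a version of it with a direct proof. The statement of Lemma \ref{l3.1} is a case of the Morse index theorem in Hilbert space, which goes back to Hestenes \cite{He51} and Uhlenbeck \cite[Theorem~1.11]{Uh73} (see also \cite[Sect.~2]{JMP07}). Our contribution is to apply such a statement to $Q$ on the whole interval, and to prove it by means of $M(x)$ in place of the usual semicontinuity arguments for the index. None of the results just listed is assumed below.

Section \ref{s2} fixes the setting and, for completeness, verifies the standard properties of Weyl--Titchmarsh solutions. Section \ref{s3} contains the argument with $M(x)$, and Section \ref{s4} applies it to \eqref{1.1}.

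As for notation, inner products are linear in the second argument, $I$ is the identity operator on the space at hand, and $P(\Omega;S)$ is the spectral projection of a self-adjoint operator $S$ for the set $\Omega$. The subscript in $L^1_\loc(\cI)$ and $AC_\loc(\cI)$ refers to all compact subintervals of $\cI$, including those that contain a finite endpoint.

\section{Background on Hamiltonian Systems} \label{s2}

The assumptions are those of \cite[Hypotheses 2.1 and 2.2]{GZ17}.

\begin{hypothesis} \label{h2.1}
Let $m, r \in \bbN$, $r \leq 2m$, and let $\cI$ be a compact interval $[a,b]$, a half-line $[a,\infty)$, or $\bbR$. In each case its endpoints are denoted by $a < b$. \\
$(i)$ $A, B \in L^1_\loc(\cI)^{2m \times 2m}$, and almost everywhere $B = B^*$ and $A = W \oplus 0_{2m-r}$, with $W$ a positive definite $r \times r$ matrix. \\
$(ii)$ $($Definiteness.$)$ Every nonzero solution $u$ of \eqref{1.1} satisfies $\int_c^d dx \, u^* A u > 0$ whenever $a < c < d < b$. \\
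$(iii)$ Each finite endpoint $p$ carries a matrix $\alpha_p \in \bbC^{2m \times m}$ with $\alpha_p^* \alpha_p = I_m$ and $\alpha_p^* J \alpha_p = 0$. Each infinite endpoint is in the limit point case: for nonreal $z$, the solutions $u$ of \eqref{1.1} with $u^* A u$ integrable near that endpoint form a space of dimension $m$.
\end{hypothesis}

Let $L^2_A$ be the space of measurable $F \colon \cI \to \bbC^{2m}$ with $F^*AF$ integrable, and put
\[
(F,G) = \int_a^b dx \, F^* A G, \quad E = I_r \oplus 0_{2m-r}, \quad
\tau = \big(W^{-1} \oplus I_{2m-r}\big) \Big(J \frac{d}{dx} - B\Big).
\]
Then $\cH = E L^2_A$ is a Hilbert space, and for $f \in \cH$ the equation $(\tau - zE)F = f$ means $JF' = (zA + B)F + Af$. If $\la \in \bbR$, $(\tau - \la E)F = f \in \cH$, and $(\tau - \la E)G = g \in \cH$, the product rule gives
\begin{equation}
(F^* J G)' = F^* A g - f^* A G.   \label{2.1}
\end{equation}

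We say that $F$ \emph{satisfies the condition at the endpoint $p$} if either $p$ is finite and $\alpha_p^* J F(p) = 0$, or $p$ is infinite and $F^*AF$ is integrable near $p$. The operator $T \colon \dom(T) \to \cH$ is the restriction of $\tau$ to
\[
\dom(T) = \big\{F \in AC_\loc(\cI)^{2m} \,\big|\, F \text{ satisfies the conditions at $a$ and $b$}; \ \tau F \in \cH \big\} \subset L^2_A.
\]
By definition, $z \notin \si(T)$ if $T - zE \colon \dom(T) \to \cH$ is bijective and $E(T - zE)^{-1}$ is bounded on $\cH$. The geometric multiplicity of an eigenvalue $\la$ is $N(T - \la E) \leq 2m$, and $\si_\ess(T)$ is obtained from $\si(T)$ by removing the isolated eigenvalues.

The only fact we import from the theory of Hamiltonian systems is that $T$ is symmetric:
\begin{equation}
(F,TG) = (TF,G), \quad F, G \in \dom(T).   \label{2.2}
\end{equation}
This is contained in the estimate $\|(T - zE)F\| \geq |\Im(z)| \, \|F\|$, $F \in \dom(T)$, of Hinton and Shaw \cite[Sect.~2]{HiS82}, on which \cite{GZ17} also rests. Indeed, taking $z = iy$ gives $\|TF\|^2 \geq 2y \Im (F,TF)$ for all real $y$, so $(F,TF)$ is real, and \eqref{2.2} follows by polarization.

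Let $\cL(\la)$ be the $2m$-dimensional space of solutions of \eqref{1.1} with $z = \la$. Let $\cL_-(\la)$ and $\cL_+(\la)$ be the subspaces of solutions satisfying the condition at $a$ and at $b$, respectively. The following fact is well known.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1} and let $\la \in \bbR \bs \si(T)$. Then each of the spaces $\cL_\pm(\la)$ has dimension $m$, and the form $u^* J v$ vanishes identically on each of them.
\end{lemma}
\begin{proof}
We omit the argument $\la$. By \eqref{2.1}, $u^*Jv$ is independent of $x$ for $u, v \in \cL$, so it defines a nondegenerate form on $\cL$.

We first show that solutions can be cut off. Fix $a < c < d < b$. Given $w \in \cL$, solve $(\tau - \la E)F = \chi_{[c,d]} E w$ with $F(c) = 0$. Then $F$ vanishes to the left of $c$ and agrees with some $u \in \cL$ to the right of $d$. By \eqref{2.1}, $w^* J u = \int_c^d dx \, w^*Aw$. Hence the linear map $w \mapsto u$ is injective by definiteness, and therefore bijective. Write $F_u$ for the function $F$ corresponding to $u \in \cL$.

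If $u, v \in \cL_+$, then $F_u, F_v \in \dom(T)$, and \eqref{2.1}, \eqref{2.2} give
\[
u^* J v = (F_u, TF_v) - (TF_u, F_v) = 0.
\]
For $u, v \in \cL_-$ one argues in the same way with $u - F_u$ and $v - F_v$. Since the form is nondegenerate, $\dim(\cL_\pm) \leq m$.

Finally, for $u \in \cL$ put $G = (T - \la E)^{-1}(\tau - \la E)F_u \in \dom(T)$. The solution $u_- = F_u - G$ equals $-G$ to the left of $c$, and $u - u_-$ equals $G$ to the right of $d$. Thus $\cL = \cL_- + \cL_+$, and both dimensions are $m$.
\end{proof}

For $\la \in \bbR \bs \si(T)$, a \emph{Weyl--Titchmarsh solution} $\Psi_\pm(\la,\dott)$ is any $2m \times m$ matrix whose columns are a basis of $\cL_\pm(\la)$. It has rank $m$ at every point, and the choice of basis does not affect \eqref{1.2}. We have
\begin{equation}
\ran(\Psi_+(\la,x)) = \ker\big(\Psi_+(\la,x)^* J\big), \quad x \in (a,b),   \label{2.3}
\end{equation}
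because the left side is contained in the right by Lemma \ref{l2.2} and both have dimension $m$.

\begin{remark} \label{r2.3}
In \cite{GZ17} these solutions are normalized by $\Psi_\pm(z,x_0) = \binom{I_m}{M_\pm(z)}$, where $M_\pm(z) = M_\pm(\overline z)^*$ are the Weyl--Titchmarsh functions, and are continued analytically from nonreal $z$ to $\la$. Whenever that continuation exists, it is a Weyl--Titchmarsh solution in our sense. Its rank is $m$, and a condition at a finite endpoint persists by continuity. At $+\infty$ one lets $z = \la + i\varepsilon \to \la$ in the standard identity
\[
\int_{x_0}^\infty dx \, \Psi_+(z,x)^* A(x) \Psi_+(z,x) = \Im(M_+(z))/\Im(z)
\]
(cf.\ \cite{HiS81}). The right side stays bounded, so Fatou's lemma applies. The endpoint $-\infty$ is treated in the same way.
\end{remark}

\section{A Counting Lemma} \label{s3}

For $a \leq c \leq b$, infinite endpoints included, let
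\[
\cH_c = \{f \in \cH \,|\, f = 0 \text{ a.e.\ on } (c,b)\}.
\]
These closed subspaces increase from $\cH_a = \{0\}$ to $\cH_b = \cH$, and
\begin{equation}
\overline{\bigcup_{x < c} \cH_x} = \cH_c \quad (c > a), \qquad \bigcap_{x > c} \cH_x = \cH_c \quad (c < b).   \label{3.1}
\end{equation}
Nothing else about them is used in this section.

\begin{lemma} \label{l3.1}
Let $Q$ be a bounded self-adjoint operator in $\cH$ such that $0 \notin \si(Q)$ and $P = P((-\infty,0);Q)$ has finite rank $n$. Put
\begin{equation}
\cK_c = \{f \in \cH_c \,|\, Qf \perp \cH_c\}, \quad c \in (a,b).   \label{3.2}
\end{equation}
If $\cK_c \cap \cK_d = \{0\}$ whenever $c < d$, then $\sum_{c \in (a,b)} \dim(\cK_c) = n$.
\end{lemma}
\begin{proof}
Introduce the inner product $\langle f,g \rangle = (f,|Q|g)$, whose norm $\|\cdot\|_Q$ is equivalent to the original one. The projection $P$ commutes with $|Q|$, so it is also orthogonal for $\langle \dott,\dott \rangle$, and
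\begin{equation}
(f,Qg) = \langle f, (I - 2P) g \rangle, \quad f, g \in \cH.   \label{3.3}
\end{equation}
Let $\Pi_c$ be the $\langle \dott,\dott \rangle$-orthogonal projection onto $\cH_c$. On the $n$-dimensional space $\ran(P)$, with the new inner product, define
\begin{equation}
M(c) = P \Pi_c \big|_{\ran(P)}, \quad \text{so that} \quad \langle e, M(c) e \rangle = \|\Pi_c e\|_Q^2, \quad e \in \ran(P).   \label{3.4}
\end{equation}

By \eqref{3.3}, $f \in \cK_c$ if and only if $\Pi_c f = f$ and $\Pi_c (I - 2P) f = 0$, that is, if and only if $f = 2 \Pi_c P f$. Likewise, $e \in \ker\big(M(c) - \frac12 I\big)$ if and only if $e = 2 P \Pi_c e$. Consequently,
\begin{equation}
\Pi_c \colon \ker\big(M(c) - \tfrac12 I\big) \to \cK_c \ \text{ is a bijection, with inverse } 2P.   \label{3.5}
\end{equation}

An increasing sequence of orthogonal projections converges strongly to the projection onto the closure of the union of the ranges, and a decreasing one to the projection onto their intersection. Hence $c \mapsto \Pi_c$ is strongly continuous for $a \leq c \leq b$ by \eqref{3.1}. The self-adjoint matrix $M(c)$ is therefore continuous, with $M(a) = 0$ and $M(b) = I$. Its eigenvalues $\nu_1(c) \geq \dots \geq \nu_n(c)$ are continuous as well, so each of them takes the value $1/2$ somewhere in $(a,b)$.

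Each does so only once. For suppose that $\nu_k(c) = \nu_k(d) = 1/2$ with $c < d$, and choose orthonormal eigenbases of $M(c)$ and $M(d)$, ordered as the eigenvalues are. The span of the first $k$ eigenvectors of $M(c)$ and the span of the last $n - k + 1$ eigenvectors of $M(d)$ contain a common vector $e$ with $\|e\|_Q = 1$. By \eqref{3.4} and $\cH_c \subseteq \cH_d$,
\[
\tfrac12 \leq \|\Pi_c e\|_Q^2 \leq \|\Pi_d e\|_Q^2 \leq \tfrac12.
\]
Equality in the outer inequalities forces $M(c) e = e/2 = M(d) e$, and equality in the middle one forces $\Pi_c e = \Pi_d e$. By \eqref{3.5}, this last vector is a nonzero element of $\cK_c \cap \cK_d$, a contradiction.

Thus there are exactly $n$ pairs $(k,c)$ with $\nu_k(c) = 1/2$. By \eqref{3.5}, the number of such pairs is $\sum_{c \in (a,b)} \dim(\cK_c)$.
\end{proof}

\begin{remark} \label{r3.2}
The exchange of $\Pi_c P$ for $P \Pi_c$ in \eqref{3.5} is the device familiar from the Birman--Schwinger principle. The numbers $\nu_k(c)$ are the squared cosines of Jordan's principal angles between $\ran(P)$ and $\cH_c$, measured with $\langle \dott,\dott \rangle$. These angles decrease from $\pi/2$ to $0$, and the lemma counts their passages through $\pi/4$.
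\end{remark}

\section{The Oscillation Theorem} \label{s4}

Throughout this section the hypotheses of Theorem \ref{t1.2} are in force. We take for $Q$ the bounded operator
\begin{equation}
Q = (T - \la_1 E)(T - \la_0 E)^{-1} = I - (\la_1 - \la_0) E (T - \la_0 E)^{-1}   \label{4.1}
\end{equation}
in $\cH$, and define $\cK_c$ by \eqref{3.2}. Each $f \in \cH$ corresponds to exactly one $F \in \dom(T)$ through
\begin{equation}
f = (T - \la_0 E) F, \quad \text{and then} \quad Qf = (T - \la_1 E) F.   \label{4.2}
\end{equation}
We first identify the left side of \eqref{1.2}.

\begin{lemma} \label{l4.1}
$Q$ is self-adjoint, $0 \notin \si(Q)$, and $P((-\infty,0);Q)$ has rank $N(\Lambda;T) < \infty$.
\end{lemma}
\begin{proof}
By \eqref{2.2}, $(f,Qf) = \|f\|^2 - (\la_1 - \la_0)((T - \la_0 E)F,F)$ is real, so $Q$ is self-adjoint. For $s \geq 0$, \eqref{4.2} gives
\[
(Q + sI)(T - \la_0 E) = (1 + s)(T - \la(s) E), \qquad \la(s) = \frac{\la_1 + s \la_0}{1 + s}.
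\]
Since $T - \la_0 E$ is bijective, $N(Q + sI) = N(T - \la(s)E)$, and $-s \in \si(Q)$ implies $\la(s) \in \si(T)$. As $\la(0) = \la_1$, we obtain $0 \notin \si(Q)$. The set $\{s > 0 \,|\, {-s} \in \si(Q)\}$ is therefore compact. The homeomorphism $\la(\dott) \colon (0,\infty) \to \Lambda$ maps it into the discrete set $\si(T) \cap \Lambda$, so it is finite. By the spectral theorem, the rank in question is the finite sum $\sum_{s > 0} N(Q + sI) = N(\Lambda;T)$.
\end{proof}

Next we identify the terms on the right side.

\begin{lemma} \label{l4.2}
For $a < c < d < b$,
\[
\dim(\cK_c) = N\big(\Psi_+(\la_0,c)^* J \Psi_-(\la_1,c)\big) \quad \text{and} \quad \cK_c \cap \cK_d = \{0\}.
\]
\end{lemma}
\begin{proof}
The relation $f \in \cK_c$ means that $f = 0$ a.e.\ on $(c,b)$ and $Qf = 0$ a.e.\ on $(a,c)$. By \eqref{4.2}, this says that $F$ solves \eqref{1.1} with $z = \la_0$ to the right of $c$ and with $z = \la_1$ to the left of $c$. The elements of $\dom(T)$ with this property are exactly the functions
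\begin{equation}
F(x) = \begin{cases} \Psi_-(\la_1,x) v, & x \leq c, \\ \Psi_+(\la_0,x) w, & x \geq c, \end{cases}
\qquad v, w \in \bbC^m, \quad \Psi_-(\la_1,c) v = \Psi_+(\la_0,c) w.   \label{4.3}
\end{equation}
By \eqref{2.3}, a given $v$ admits such a $w$ if and only if $\Psi_+(\la_0,c)^* J \Psi_-(\la_1,c) v = 0$. Since $\Psi_\pm$ have rank $m$, each of $v$, $w$, and $F$ determines the other two. This proves the first assertion.

If $f$ also lies in $\cK_d$, then $(\la_1 - \la_0) E F = f - Qf = 0$ a.e.\ on $(c,d)$. Hence $A \Psi_+(\la_0,\dott) w = 0$ a.e.\ on $(c,d)$, and definiteness gives $w = 0$. Thus $F = 0$ and $f = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
By Lemmas \ref{l4.1} and \ref{l4.2}, the operator \eqref{4.1} satisfies the hypotheses of Lemma \ref{l3.1} with $n = N(\Lambda;T)$. Therefore
\[
N(\Lambda;T) = \sum_{c \in (a,b)} \dim(\cK_c) = \sum_{c \in (a,b)} N\big(\Psi_+(\la_0,c)^* J \Psi_-(\la_1,c)\big). \qedhere
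\]
\end{proof}

\begin{remark} \label{r4.3}
Of the endpoint conditions we used only that each is linear, that each depends on $F$ near one endpoint alone, and that together they give \eqref{2.2}. The block form of $A$ served only to define $\tau$ and $E$. For a general weight $A \geq 0$, let $\cH$ be the quotient of $L^2_A$ by its null functions, let $E$ be the quotient map, and read $\tau F = f$ as $JF' - BF = Af$. The same proof then gives \eqref{1.2} for the definite systems with separated self-adjoint boundary conditions studied in \cite{HS22}, including limit circle and intermediate endpoints, under the same assumptions on $\la_0$, $\la_1$, and $\Lambda$.
\end{remark}

\end{document}
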